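\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Reconstruction from identification minors]{Reconstructing graphs and hypergraphs of bounded rank from identification minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reconstruction problem is studied in which a card of a relational structure is formed by merging two vertices into one distinguished vertex, multiplicities being retained. For every $d$, all sufficiently large structures of arity at most $d$ are shown to be reconstructible. Hence this analogue of the Kelly--Ulam conjecture holds for all large graphs, and also for directed graphs and hypergraphs of bounded rank, where reconstruction from vertex-deleted substructures fails. As an application, the face-counting functions of large simplicial complexes of bounded dimension are reconstructible from their identification minors.
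\end{abstract}

\maketitle

\section{Introduction}

There are two elementary ways of making a finite structure smaller: one may delete a vertex, or one may identify two vertices. Each gives rise to a reconstruction problem. For deletion, the conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} predicts that a graph with at least three vertices is determined by its vertex-deleted subgraphs. It is still open, and Ivanov~\cite{Ivanov} has recently found nonisomorphic graphs that share an arbitrarily large fraction of these subgraphs. Beyond undirected graphs the prediction is false: there are arbitrarily large counterexamples among tournaments (Stockmeyer~\cite{Stockmeyer}) and among $3$-uniform hypergraphs (Kocay~\cite{Kocay}).

For identification, Lehtonen~\cite{LehSym} asked whether a function of several arguments is determined by the minors obtained by identifying two arguments. The answer is positive for totally symmetric functions~\cite{LehSym} and for affine functions over finite fields~\cite{LehLin} of sufficiently large arity. The latter result rests on the fact that a multiset of at least five elements of a commutative groupoid is determined by the multisets obtained by adding two of its elements. Couceiro, Lehtonen and Sch\"olzel~\cite{CLS} showed that the answer is negative in general. They constructed arbitrarily large nonreconstructible Sperner systems, and they proved that the only clones of Boolean functions whose members of large arity are all reconstructible consist of conjunctions, of disjunctions or of affine functions (see also~\cite{CLS2}). In their basic construction the blocks contain at least half of the ground set. Thus the positive results just mentioned concern functions without any interesting interaction between the arguments, while the counterexamples use interactions of unbounded order. The case in between, which includes graphs, is the subject of this paper.

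We consider relational structures of arity at most $d$. The card associated with two vertices $u$ and $v$ consists of the structure induced on the remaining vertices together with the sum of the links of $u$ and $v$. For a graph, this means that $u$ and $v$ are merged, parallel edges are kept, and the merged vertex is distinguished. Our main result (Theorem~\ref{thm:main}) states that \emph{every structure of arity at most $d$ with at least $n_0(d)$ vertices is determined by its cards}. No assumption is made on density, degrees or symmetry. In particular, the tournaments of Stockmeyer and the hypergraphs of Kocay become reconstructible, once they are large, when deletion is replaced by identification.

The theorem has an application to the problem of~\cite{LehSym,CLS} in its original form, where nothing is distinguished. The function that counts the faces of a simplicial complex inside a given vertex set is reconstructible, provided that the complex is large in terms of its dimension (Theorem~\ref{thm:functions}). This class of functions encodes all large graphs, and through the complexes that they generate it covers all large Sperner systems with bounded blocks. We make no claim about the Kelly--Ulam conjecture itself, nor about reconstruction from simple edge contractions (see Poirier~\cite{Poirier}), and we have not computed $n_0(d)$.

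The proof follows the counting tradition of Lov\'asz~\cite{Lovasz} and M\"uller~\cite{Muller}: a counterexample forces the existence of more near-isomorphisms than there is room for. To bound their number, we describe an arbitrary structure by a colouring of its vertices and a graph of exceptions of small degree. The use of a random set to classify vertices goes back to Babai~\cite{Babai}, and the description is akin to those of hereditary classes of low speed by Balogh, Bollob\'as and Weinreich~\cite{BBW} and by Laskowski and Terry~\cite{LT}. The principle that many short linear relations force low rank, which underlies Proposition~\ref{prop:exchange}, is familiar from locally decodable codes~\cite{KT}. We use only these ideas, not the results of the papers cited in this paragraph.

Section~\ref{sec:prelim} contains the definitions and the basic properties of a hypothetical counterexample. In Section~\ref{sec:exchange} we prove lower bounds for families of vectors that are closed under exchanges. The graph of exceptions is constructed in Section~\ref{sec:graph}. In Section~\ref{sec:main} we show that it has few small components, then that it consists essentially of long paths, and finally that this is impossible. Functions of several arguments are treated in Section~\ref{sec:functions}.

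\section{Preliminaries}\label{sec:prelim}

\subsection{General}

We fix an integer $d\ge2$, and we write $V=[n]=\{1,\dots,n\}$ and $L=\log_2 n$. In Sections~\ref{sec:graph} and~\ref{sec:main}, $n$ is sufficiently large in terms of $d$, and implied constants depend on $d$ only.

We use Chernoff's bound for sums of bounded independent random variables, and Tur\'an's bound: a graph with $N$ vertices and $e$ edges has an independent set of size at least $N^2/(2e+N)$. We also need two further results. A \emph{sunflower} is a family of sets any two of which have the same intersection, its \emph{kernel}; removing the kernel from its members gives its \emph{petals}.

\begin{theorem}[Erd\H{o}s, Rado~\cite{ER}]\label{thm:sunflower}
A family of more than $j!\,m^j$ sets of size $j$ includes a sunflower with $m$ members.
\end{theorem}

\begin{theorem}[Bankevich, Karpov~\cite{BK}]\label{thm:leaves}
A connected graph with at least two vertices, $s$ of which have degree other than $2$, has a spanning tree with at least $(s-2)/4+2$ leaves.
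\end{theorem}

The next two lemmas are folklore. A set $Q$ of arguments \emph{isolates} a member of a family of maps if no other member agrees with it on $Q$.

\begin{lemma}\label{lem:halving}
In a nonempty finite family $\cl S$ of maps $D\to\{0,1\}$, some member is isolated by a set of at most $\log_2|\cl S|$ arguments.
\end{lemma}

\begin{proof}
Choose an argument on which the members do not all agree, keep those that take a least frequent value, and repeat.
\end{proof}

A \emph{line} of $\cl S\subseteq A_1\times\dots\times A_r$ in direction $j$ is a nonempty set of the form $\{a_j:(a_1,\dots,a_r)\in\cl S\}$, where the $a_i$ with $i\ne j$ are fixed.

\begin{lemma}\label{lem:product}
If $\cl S\neq\emptyset$ and every line in direction $j$ has at least $m_j$ elements, for each $j$, then $|\cl S|\ge m_1\cdots m_r$.
\end{lemma}

\begin{proof}
The last entry takes at least $m_r$ values. Apply induction to each of them.
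\end{proof}

\subsection{Relational structures and their cards}

Fix any finite set of relation symbols of arities between $1$ and $d$. A \emph{word} over $W\subseteq V$ is a symbol together with a tuple of distinct elements of $W$ of the appropriate length. A \emph{structure} is a map $h$ from the words over $V$ to $\{0,1\}$. Tuples with repeated entries can be encoded with additional symbols, and a hypergraph is represented by all orderings of its edges. A permutation $\pi$ of $V$ yields the \emph{copy} $\pi h$ of $h$ given by $(\pi h)(\pi w)=h(w)$.

A \emph{context} $y$ is a word in which one vertex has been replaced by a placeholder~$*$. Its \emph{support} $\supp y$ is the set of the remaining vertices, and $y$ is \emph{over} $W$ if $\supp y\subseteq W$. For $u\notin\supp y$, we write $y(u)$ for the word obtained by substituting $u$ for $*$, and we put $h_u(y)=h(y(u))$. The map $h_u$ is the \emph{link} of $u$.

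Let $P$ be a family of disjoint nonempty subsets of $V$, called \emph{cells}. We always write $U$ for their union and $W$ for $V\setminus U$. The \emph{quotient} $h/P$ consists of the restriction of $h$ to the words over $W$ and, for each $B\in P$, of the integer-valued map $\sum_{u\in B}h_u$ on the contexts over $W$. The group $\Aut(h/P)$ consists of the permutations of $W$ that preserve each of these maps. We write $h/I$ for $h/\{I\}$. Observe that $h/I$ determines $h/P$ whenever $I$ is included in a cell of $P$.

\begin{definition}
The \emph{cards} of a structure $h$ are the isomorphism types of the quotients $h/I$ with $|I|=2$. Here an isomorphism of $h/I$ to $h'/J$ is a bijection $V\setminus I\to V\setminus J$ preserving the restriction and the sum of the two links. The \emph{deck} of $h$ is the multiset of its $\binom n2$ cards. Two structures are \emph{hypomorphic} if they have the same deck, and $h$ is \emph{reconstructible} if every structure hypomorphic to $h$ is a copy of $h$.
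\end{definition}

Words containing both elements of $I$ are ignored in $h/I$. Recording their images as well would only add information.

\begin{example}
Some bound on the arity is necessary. Equip the directed path $1\to2\to\dots\to n$ with an $n$-ary relation, consisting either of all even or of all odd orderings of $V$. The two structures are hypomorphic but not isomorphic. The sum of the links is necessary too, because the tournaments of~\cite{Stockmeyer} have the same multisets of subtournaments on $n-2$ vertices.
\end{example}

\subsection{Hypomorphic pairs}\label{sub:pairs}

Until Theorem~\ref{thm:main} has been proved, we assume that $f$ and $g$ are hypomorphic, nonisomorphic structures on $V$. Let $\cl F$ be the set of all their copies. Put $\mu(h)=|\Aut f|$ if $h$ is a copy of $f$, and $\mu(h)=-|\Aut g|$ if $h$ is a copy of $g$.

\begin{lemma}\label{lem:balance}
Let $h\in\cl F$ and $|I|=2$. The sum of $\mu(h')$ over all $h'\in\cl F$ with $h'/I=h/I$ is zero. In particular, these $h'$ include a copy of $f$.
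\end{lemma}

\begin{proof}
The number of permutations $\pi$ with $(\pi f)/I=h/I$ is twice the number of pairs consisting of a two-element set $J$ and an isomorphism of $f/J$ to $h/I$. This number depends only on the deck, so it is the same for $g$.
\end{proof}

We have $|\cl F|\le2\cdot n!\le2^{nL}$. By Lemma~\ref{lem:halving}, after renaming the members of $\cl F$ we may assume that
\begin{equation}\label{eq:Q}
\text{$f$ is isolated in $\cl F$ by a set $Q$ of at most $nL$ words.}
\end{equation}

\section{Exchange families}\label{sec:exchange}

\begin{definition}
Let $D$ be a finite set. An \emph{exchange family} of \emph{order} $m$ is a nonempty family $\cl M$ of $m$-element multisets of vectors in $\{0,1\}^D$ with the following property. Any two elements $a,b$ of any $M\in\cl M$ can be replaced by a pair $\{a',b'\}\ne\{a,b\}$ with $a'+b'=a+b$ in $\mathbb Z^D$, so that the result is again in $\cl M$.
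\end{definition}

The vector $a+a$ has only one representation as a sum of two elements of $\{0,1\}^D$, so the members of $\cl M$ are in fact sets. Exchange families arise in the following way.

\begin{lemma}\label{lem:profiles}
Let $P$ be a family of cells, $\cl Y$ a set of contexts over $W$, $h^*\in\cl F$, and $\cl G=\{h\in\cl F:h/P=h^*/P\}$. Define the \emph{profile} of $h\in\cl G$ as the tuple of the multisets $\{h_u|_{\cl Y}:u\in B\}$, $B\in P$. Assume that $h^*$ is the only $h\in\cl G$ with $h_u|_{\cl Y}=h^*_u|_{\cl Y}$ for all $u\in U$. Then there is a nonempty set of profiles all of whose lines are exchange families.
\end{lemma}

\begin{proof}
For $x=(x_u)_{u\in U}$, let $\nu(x)$ be the sum of $\mu(h)$ over the $h\in\cl G$ with $h_u|_{\cl Y}=x_u$ for all $u$. By assumption $\nu$ is not identically zero, and it is invariant under permutations within the cells. Let $I=\{u,v\}$ be included in a cell. The quotient $h/I$ determines $h/P$, the sum $x_u+x_v$ and all other entries of $x$. By Lemma~\ref{lem:balance}, $\nu$ therefore sums to zero when $x_u+x_v$ and the other entries are prescribed. Since the two orderings of $\{x_u,x_v\}$ give the same value, every $x$ with $\nu(x)\ne0$ admits an exchange at $u,v$ that leads to another such tuple. Take the profiles of these tuples.
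\end{proof}

Let $\tau(\cl M)$ be the number of vectors that occur in members of $\cl M$. For such a vector $a$, the \emph{derived family} $\cl M_a=\{M\setminus\{a\}:a\in M\in\cl M\}$ is an exchange family of order $m-1$. Since $\sum_a|\cl M_a|=m|\cl M|$, there is an $a$ with
\begin{equation}\label{eq:derive}
|\cl M|\ge\frac{\tau(\cl M)}{m}\,|\cl M_a|.
\end{equation}

\begin{lemma}\label{lem:simple}
Let $\cl M$ be an exchange family of order $m\ge1$.
\begin{enumerate}
\item[(i)] We have $|\cl M|\ge2^{m-1}$.
\item[(ii)] Assume that $m\ge30$, and that there is a vector $\gamma\in\{0,1\}^D$ such that, in each member and each coordinate, at most one vector differs from $\gamma$. Then $|\cl M|\ge(m/5)^{m/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Order $\mathbb Z^D$ lexicographically, and choose a member $\{a_1>\dots>a_m\}$ for which $(a_1,\dots,a_m)$ is lexicographically largest. By maximality, an exchange of $a_i$ and $a_{i+1}$ produces two vectors strictly between them. Hence $\tau(\cl M)\ge3m-2\ge2m$ for $m\ge2$. Now iterate~\eqref{eq:derive}.

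(ii) Identify a vector with the set of coordinates in which it differs from $\gamma$. A member then consists of disjoint sets, at most one of which is empty. An exchange of two nonempty sets produces a set that meets both of them and is included in their union. Hence $\tau(\cl M)\ge\binom{m-1}2$. The same holds for the iterated derived families, and $\binom{j-1}2/j\ge m/5$ for $j>m/2$. Iterate~\eqref{eq:derive}.
\end{proof}

\begin{lemma}\label{lem:values}
Let $\cl X$ be a nonempty finite set of tuples $(x_1,\dots,x_r)$ of integer vectors. Assume that for every member and every $j>1$ there is another member with the same value of $x_1+x_j$ and the same entries outside positions $1$ and $j$. Then $x_1$ takes at least $r$ values on $\cl X$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. On the members for which $x_r$ is lexicographically largest, $x_1$ takes at least $r-1$ values. Among these members choose one with the largest $x_1$. The assumption for $j=r$ gives a member with a smaller $x_r$, hence with a still larger $x_1$.
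\end{proof}

\begin{proposition}\label{prop:exchange}
Let $\cl M$ be an exchange family of sufficiently large order $m$. Assume that for every $Z\subseteq D$ with $|Z|\le m^{0.97}$, restricting the members of $\cl M$ to $Z$ gives at most $2^{m^{0.98}}$ different multisets. Then $|\cl M|\ge m^{m/200}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:derive}, it suffices to show that $\tau(\cl N)\ge m^{1.01}$ for every iterated derived family $\cl N$ of order greater than $m/2$. The bound on restrictions holds for $\cl N$ too. Suppose, on the contrary, that the set $\cl T$ of vectors occurring in $\cl N$ has size $\tau<m^{1.01}$.

Let $\kappa=\lceil m^{0.05}\rceil$. Choose a subspace $S$ of $\mathbb Q^D$ that minimises $|\overline{\cl T}|+\kappa\dim S$, where the bar denotes the image in $\mathbb Q^D/S$. Then $\dim S\le\tau/\kappa$, and adding $j$ dimensions to $S$ reduces $|\overline{\cl T}|$ by at most $\kappa j$. Consequently:
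\begin{enumerate}
\item[(a)] a nonzero element of $\mathbb Q^D/S$ is the difference of at most $\kappa$ ordered pairs from $\overline{\cl T}$;
\item[(b)] any $j$ elements of $\overline{\cl T}$ span a space of dimension at least $(j-1)/\kappa$.
\end{enumerate}
Call a coset of $S$ \emph{light} if it contains fewer than $\kappa$ elements of $\cl T$. Let $S'$ be spanned by $S$ and the cosets that are not light. Then $\dim S'\le2\tau/\kappa\le m^{0.97}$, so restriction to some set $Z$ of at most $m^{0.97}$ coordinates is injective on $S'$. A member of $\cl N$ is determined by its restriction to $Z$ and its elements outside $S'$. If every member had at most $m^{0.95}$ elements outside $S'$, then we would have $|\cl N|\le2^{m^{0.98}}(\tau+1)^{m^{0.95}}$, contrary to Lemma~\ref{lem:simple}(i). Thus some $M\in\cl N$ meets at least $m^{0.95}/\kappa$ light cosets. By~(b), $M$ contains elements $a_1,\dots,a_r$, $r=\lceil m^{0.84}\rceil$, whose cosets are light and linearly independent.

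Call a pair $\{i,j\}$ \emph{bad} if $\bar a_i+\bar a_j=x+y$ for some $x,y\in\overline{\cl T}$ with $\{x,y\}\ne\{\bar a_i,\bar a_j\}$. Choose one such $(x,y)$ for each bad pair. This defines a bipartite graph on two copies of $\overline{\cl T}$, whose number $e$ of edges equals the number of bad pairs. If $x\ne x'$ have a common neighbour $y$, then
\[
x-x'=\bar a_i+\bar a_j-\bar a_{i'}-\bar a_{j'}
\]
for the two bad pairs involved. If these pairs are disjoint, then $x-x'$ determines them, and hence it determines $y$. Otherwise we may assume that $i=i'$. Then $x-x'$ determines $j$, and $y-\bar a_i=\bar a_j-x\neq0$ leaves at most $\kappa$ possibilities for $y$ by~(a). So $x$ and $x'$ have at most $\kappa$ common neighbours. Counting paths of length two gives $e^2/\tau-e\le\kappa\tau^2$, whence $e\le m^{1.55}$.

By Tur\'an's bound we may assume that $\{1,\dots,\kappa\}$ includes no bad pair. Let $\cl X$ consist of the tuples $(x_1,\dots,x_\kappa)$ with $x_i\in\bar a_i$ such that replacing $a_1,\dots,a_\kappa$ by $x_1,\dots,x_\kappa$ in $M$ gives a member of $\cl N$. Every exchange of $x_1$ and $x_j$ preserves their pair of cosets, so Lemma~\ref{lem:values} applies. Therefore $\bar a_1$ contains at least $\kappa$ elements of $\cl T$, although it is light.
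\end{proof}

\section{The graph of exceptions}\label{sec:graph}

\subsection{Construction}

We use the parameters
\begin{gather*}
\theta=L^{-31},\qquad m_0=\lceil L^2\theta^{-d}\rceil,\qquad \Delta_0=d^2\,d!\,m_0^d,\qquad \Delta_1=L^{32}\Delta_0,\\
\Delta=(2\Delta_0+1)(2\Delta_1+1),\qquad \Lambda=L^{200}\Delta^2 .
\end{gather*}
Note that $\Lambda=L^{O(1)}$. For $R\subseteq V$, the \emph{$R$-type} of a vertex $z\notin R$ is the restriction of $f_z$ to the contexts over $R$. The vertices of a given $R$-type form an \emph{$R$-class}. For $z\ne z'$, let $\cl W(z,z')$ be the family of the supports of the contexts $y$ that avoid $z$ and $z'$ and satisfy $f_z(y)\ne f_{z'}(y)$.

\begin{lemma}\label{lem:R}
There are a set $R$ with $|R|\le n/L^{30}$ and sets $S(z,z')\subseteq V\setminus\{z,z'\}$ of size at most $\Delta_0$ with the following properties.
\begin{enumerate}
\item[(i)] Every minimal member of $\{w\setminus R:w\in\cl W(z,z')\}$ is included in $S(z,z')$.
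\item[(ii)] For every $x\notin R$, summing over all $R$-classes $C$, we have
\[
\sum_C\frac{|\{(z,z')\in C^2:z\ne z',\ x\in S(z,z')\}|}{|C|}\le\Delta_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $\cl W(z,z')$, replace a sunflower with $m_0$ members by its kernel for as long as possible. This takes at most $n^d$ steps. Let $S(z,z')$ be the union of the final family; its size is at most $\Delta_0$ by Theorem~\ref{thm:sunflower}. Put each vertex into $R_0$ independently with probability $\theta$. A given sunflower has no petal inside $R_0$ with probability at most $(1-\theta^d)^{m_0}\le e^{-L^2}$. We may thus fix $R_0$ such that $|R_0|\le2\theta n$ and every sunflower used, for every pair $z,z'$, has a petal inside $R_0$.

By induction on the steps, each set in the current family includes $w'\setminus R_0$ for some $w'\in\cl W(z,z')$, and each $w\in\cl W(z,z')$ includes a set of the current family. Hence for every $w$ there is a $w'$ with $w'\setminus R_0\subseteq w\cap S(z,z')$. This gives~(i) for every $R\supseteq R_0$.

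For $z$ in an $R$-class $C$, put
\[
\varphi_R(z)=\Delta_0\ln|C|+\frac1{|C|}\sum_{z'\in C\setminus\{z\}}|S(z,z')\setminus R| .
\]
Suppose that $x$ is added to $R$ and the class of $z\neq x$ shrinks to $C'$. Replacing the factor $1/|C|$ by $1/|C'|$ in the sum over $C'\setminus\{z\}$ adds at most $\Delta_0(1-|C'|/|C|)\le\Delta_0\ln(|C|/|C'|)$, which is compensated by the first term. Therefore $\sum_{z\notin R}\varphi_R(z)$ decreases by at least the left side of~(ii). For $R=R_0$ this nonnegative sum is at most $2\Delta_0nL$. So~(ii) holds after at most $2n/L^{31}$ vertices violating it have been added.
\end{proof}

We fix such a set $R$. The $R$-classes with at least $\Lambda$ elements are called \emph{colours}, and their elements are \emph{coloured}. The other vertices of $V\setminus R$ are \emph{uncoloured}.

Let $C$ be a colour, and let $t\subseteq V\setminus R$ with $|t|<d$. If $z,z'\in C\setminus t$ have different $(R\cup t)$-types, then $t$ meets $S(z,z')$ by~(i). By~(ii) there are at most $d\Delta_1|C|$ such ordered pairs. Hence all but at most $2d\Delta_1$ elements of $C\setminus t$ lie in a single $(R\cup t)$-class $C_t$. In particular, $|C_t|>|C|/2$, and the following definition makes sense.

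\begin{definition}
For a colour $C$ and a context $y$, let $\gamma_C(y)$ be the value of $f_z(y)$ that is taken by more than half of the vertices $z\in C$. A \emph{witness} for $z\in C$ is a context $y$ with $f_z(y)\ne\gamma_C(y)$, and the nonempty set $\supp y\setminus R$ is then a \emph{trace} of $z$. If $t$ is a minimal trace of $z$, then $t\cup\{z\}$ is a \emph{certificate} with \emph{centre} $z$. The \emph{graph of exceptions} $X$ has vertex set $V\setminus R$, and two vertices are adjacent if they lie in a common certificate.
\end{definition}

We write $N(A)$ for the set of the neighbours in $X$ of the elements of $A$. By construction, for $z\in C$ and $z\notin\supp y$,
\begin{equation}\label{eq:generic}
f_z(y)=\gamma_C(y)\quad\text{whenever $\supp y$ contains no neighbour of $z$.}
\end{equation}

\begin{lemma}\label{lem:degree}
The maximum degree of $X$ is at most $\Delta$.
\end{lemma}

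\begin{proof}
Let $t$ be a minimal trace of $z\in C$, and let $z'\in C_t$. Then $f_{z'}$ agrees with $\gamma_C$ on the contexts over $R\cup t$. So $z'\ne z$, and $t$ is minimal among the sets $w\setminus R$ with $w\in\cl W(z,z')$. Hence $t\subseteq S(z,z')$ for at least half of the vertices $z'\in C$. It follows that the union of the minimal traces of $z$ has at most $2\Delta_0$ elements. By Lemma~\ref{lem:R}(ii), each vertex belongs to at most $2\Delta_1$ of these unions.
\end{proof}

\subsection{Automorphisms of quotients}

A family $P$ of cells in $V\setminus R$ is \emph{scattered} if each cell $B$ satisfies the following conditions:
\begin{itemize}
\item its vertices are either all coloured or all uncoloured;
\item its vertices are at distance at least $3$ from one another in $X$;
\item $|C\cap(U\cup N(B))|\le|C|/4$ for every colour $C$.
\end{itemize}
For such $P$ and every context $y$, it follows from~\eqref{eq:generic} that
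\begin{equation}\label{eq:majority}
\text{$\gamma_C(y)$ is the majority value of $f_z(y)$ for $z\in C\setminus(U\cup\supp y)$.}
\end{equation}
Let $\Aut_R(f/P)$ be the pointwise stabiliser of $R$ in $\Aut(f/P)$. For a cell $B$ of coloured vertices and a context $y$ over $W$, put
\[
\delta_B(y)=\sum_{u\in B}\bigl(f_u(y)-\gamma_{C(u)}(y)\bigr),
\]
where $C(u)$ is the colour of $u$.

\begin{lemma}\label{lem:visible}
Let $P$ be scattered, and let $\sigma\in\Aut_R(f/P)$.
\begin{enumerate}
\item[(i)] The permutation $\sigma$ preserves $R$-types, and it preserves the maps $\gamma_C$ and $\delta_B$ on the contexts over $W$.
\item[(ii)] For each cell $B$, it permutes those minimal traces of vertices of $B$ that are included in $W$.
\item[(iii)] If $e$ is a certificate with $|e\cap U|\le1$, then $\sigma(e\setminus U)$ is a clique of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from~\eqref{eq:majority} and the definition of $\Aut_R(f/P)$.

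(ii) We may assume that $B$ consists of coloured vertices. If $\delta_B(y)\ne0$, then $\supp y$ includes a minimal trace of a vertex of $B$. Conversely, let $t\subseteq W$ be a minimal trace of $u\in B$. No other vertex of $B$ has a neighbour in $t$, so $\delta_B(y)=f_u(y)-\gamma_{C(u)}(y)$ for all $y$ over $R\cup t$. Hence the traces in question are exactly the minimal sets $\supp y\setminus R$ with $\delta_B(y)\ne0$. Now apply~(i).

(iii) If $e\subseteq W$, then $\sigma(e)$ is a certificate by~(i). If the centre of $e$ is in $U$, then (ii) applies. It remains to consider $e=\{z,u\}\cup t$, where the centre $z$ has colour $C$, $u$ lies in a cell $B$, and $t\cup\{z\}\subseteq W$.

For a word $w(\cdot,\cdot)$ with two placeholders and all its vertices in $W\setminus\{z\}$, put
\[
E(z,w)=\sum_{x\in B}f(w(z,x))-\sum_{x\in B}\gamma_C(w(*,x)).
\]
The first sum is recorded in $f/P$. By~\eqref{eq:generic} and the third condition on $P$, the second sum is the majority value of the first as $z$ ranges over $C\setminus(U\cup\supp w)$. Therefore $E(\sigma z,\sigma w)=E(z,w)$.

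Let $t'\subseteq W\setminus(R\cup\{z\})$ include no trace of $z$. For $w$ over $R\cup t'$, only a neighbour of $z$ can contribute to $E(z,w)$, and $B$ contains at most one such neighbour. Hence $E(z,w)\ne0$ for some $w$ over $R\cup t'$ if and only if $t'\cup\{x\}$ includes a trace of $z$ for some $x\in B$. Consequently, $t'\cup\{x\}$ is a minimal trace of $z$ for some $x\in B$ precisely when $t'$ is minimal among the sets that include no trace of $z$ and admit such a $w$. This description is invariant under $\sigma$. So $\sigma(t)\cup\{x\}$ is a minimal trace of $\sigma z$ for some $x\in B$.
\end{proof}

\section{Reconstructibility of structures of bounded arity}\label{sec:main}

We now apply Lemma~\ref{lem:balance} to three different choices of cells. The first two restrict the shape of $X$, and the third gives a contradiction.

\subsection{Small components}

An \emph{island} is a component of $X$ that has at most $L^{10}$ vertices, all of them coloured.

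\begin{proposition}\label{prop:islands}
There are at most $n/L^{10}$ islands.
\end{proposition}

\begin{proof}
Suppose that there are more. By~\eqref{eq:Q} and Tur\'an's bound, there are $n/L^{22}$ islands no two of which meet the same word of $Q$. Keep each of them independently with probability $1/10$. By Chernoff's bound, we can keep at least $n/L^{23}$ islands so that they cover at most a quarter of each colour. In each of these choose a vertex that is not a cut vertex. Group the chosen vertices by colour, and discard the groups with fewer than $L^{100}+2$ elements; there are at most $n/\Lambda$ groups. Finally, split two vertices off one group to form a cell $B_0$.

We obtain a scattered family $P=\{B_0,B_1,\dots,B_r\}$ with $k=|U|\ge n/L^{24}$. The cells $B_1,\dots,B_r$ lie in distinct colours and have at least $L^{100}$ elements each. Let $K_u$ be the island of $u\in U$, and let $\cl G=\{h\in\cl F:h/P=f/P\}$. We estimate the number $N$ of copies of $f$ in $\cl G$ in two ways.

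We first claim that every $\sigma\in\Aut_R(f/P)$ extends to an automorphism of $f$. By Lemma~\ref{lem:visible}(iii), $\sigma$ is an automorphism of $X-U$. For a cell $B$ of colour $C$, let $B^+$ be the set of its vertices that have a witness. The components of $X-U$ that include a minimal trace of a vertex of $B$ are the sets $K_u\setminus\{u\}$, $u\in B^+$. By Lemma~\ref{lem:visible}(ii), $\sigma$ permutes these sets. Extend $\sigma$ by the corresponding permutation of $B^+$ and by the identity on $B\setminus B^+$.

A word of $Q$ that meets $U$ has the form $y(u)$, where $y$ is over $W$ and meets no $K_v$ with $v\in U\setminus\{u\}$. If $u\in B$, then $\sigma y$ meets no $K_v$ with $v\in B^+\setminus\{\sigma u\}$, and hence
\[
f_u(y)=\gamma_C(y)+\delta_B(y)=\gamma_C(\sigma y)+\delta_B(\sigma y)=f_{\sigma u}(\sigma y).
\]
Thus $\sigma^{-1}f$ agrees with $f$ on $Q$, and the claim follows from~\eqref{eq:Q}.

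Now count the permutations $\psi$ with $\psi^{-1}f\in\cl G$. There are at most $n^{|R|+2}\binom nk$ choices for $\psi|_R$, $\psi(U)$ and $\psi(B_0)$. On contexts over $R$, the sum of the links of $B_j$ takes only the values $0$ and $|B_j|$. So the vertices of $B_j$ have the same $R$-type in $\psi^{-1}f$ as in $f$, and our choices determine every $\psi(B_j)$. They then determine $\psi|_W$ up to an element of $\Aut_R(f/P)$. By the claim, this group has at most $|\Aut f|$ elements. As each copy of $f$ arises from $|\Aut f|$ permutations,
\begin{equation}\label{eq:upper}
N\le2n^{|R|+2}\binom nk\prod_{j\ge1}|B_j|!\le(8L^{24})^k\prod_{j\ge1}|B_j|!\,.
\end{equation}

For the lower bound, let $\cl Y$ be the set of the contexts over $W$ that meet at most one of the islands $K_u$. By~\eqref{eq:Q}, Lemma~\ref{lem:profiles} applies with $h^*=f$. For $y\in\cl Y$ and a cell $B$ of colour $C$, at most one $u\in B$ satisfies $f_u(y)\ne\gamma_C(y)$. The sum over $B$ is the same for all $h\in\cl G$, so the same is true with $h$ in place of $f$. Hence Lemma~\ref{lem:simple}(ii) applies to the lines in directions $1,\dots,r$.

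Fixing the entry of the profile at $B_0$ and using Lemma~\ref{lem:product}, we get at least $(L^{100}/5)^{(k-2)/2}$ tuples of entries at $B_1,\dots,B_r$. By Lemma~\ref{lem:balance} with $I=B_0$, each tuple is attained by a copy of $f$ in $\cl G$. Each entry consists of distinct vectors, so permuting the vertices within the cells gives $\prod_{j\ge1}|B_j|!$ such copies. Thus $N\ge(L^{100}/5)^{(k-2)/2}\prod_{j\ge1}|B_j|!$, which contradicts~\eqref{eq:upper}.
\end{proof}

\subsection{Spanning trees with many leaves}

Choose a \emph{special} vertex in every component of $X$ that has no uncoloured vertex. By Proposition~\ref{prop:islands}, there are at most $2n/L^{10}$ special vertices. Add to $X$ a root adjacent to all uncoloured and all special vertices. In the resulting connected graph, let $T$ be a spanning tree with the largest possible number $\ell$ of leaves. The root does not count as a leaf.

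A vertex is \emph{regular} if it is coloured and has degree $2$ in $X$. The other vertices of $X$ are \emph{irregular}. Some spanning tree contains all edges at the root, so the root has degree at most $\ell$. Together with Theorem~\ref{thm:leaves}, this shows that there are at most $5\ell$ irregular vertices. We will also use the fact that any set $A$ of vertices of $T$ has at most $|A|+\ell$ children in total.

\begin{proposition}\label{prop:leaves}
We have $\ell\le n/L^5$.
\end{proposition}

\begin{proof}
Suppose, on the contrary, that $\ell>n/L^5$.

\emph{Step 1: choosing the cells.} For each edge $ab$ of $T$ that avoids the root, where $a$ is the parent of $b$, fix a certificate $e_{ab}$ containing $a$ and $b$. Only $O(\ell)$ of these certificates have three or more elements. Indeed, only $O(\ell)$ edges of $T$ have an end that is irregular or a child of the root. For any other edge, a third element of $e_{ab}$ must be the parent of $a$, and then $b$ is a leaf.

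A two-element certificate $e_{ab}$ contains at most one leaf. By Tur\'an's bound, there is therefore a set of $\Omega(\ell)$ leaves that meets every $e_{ab}$ in at most one vertex. We may assume that none of these leaves is special, and that they are all coloured or all uncoloured.

Label them with $\Delta^2+1$ labels so that vertices at distance at most $2$ get different labels. Independently, keep each of them with probability $1/10$ and give it a uniformly random index in $[\Delta]$. Let the cells consist of the kept vertices with the same label and index. For a colour $C$ and a cell $B$, both $|C\cap U|$ and $\sum_{u\in B}|C\cap N(u)|$ have expectation at most $|C|/10$. By Chernoff's bound, we obtain a scattered family $P$ of at most $\Lambda$ cells with $k=|U|=\Omega(\ell)$.

\emph{Step 2: the quotient has few automorphisms.} We choose the values of $\sigma\in\Aut_R(f/P)$ along $T$, parents before children. A child of the root has fewer than $\Lambda$ possible images if it is uncoloured, and at most $n$ if it is special. Let $b\in W$ be any other vertex of $X$, with parent $a$. By Lemma~\ref{lem:visible}(iii), $\sigma b$ is one of at most $\Delta$ neighbours of $\sigma a$. If $\sigma a$ is regular and $a$ is not a child of the root, then $\sigma b$ is forced, since one neighbour of $\sigma a$ is the image of the parent of $a$. For each $\sigma$, this fails for at most $2\ell+6\ell$ vertices $b$. Therefore
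\[
|\Aut(f/P)|\le n^{|R|}\,n^{2n/L^{10}}\Lambda^{\ell}\Delta^{8\ell}=2^{O(k\log L)} .
\]

Next, for $u\in U$, at most $\Lambda$ vertices $u'\in U$ have the same link as $u$ on the contexts over $W$. This is clear if $u$ is uncoloured. Otherwise the parent $a$ of $u$ is not the root, and $e_{au}\setminus\{u\}\subseteq W$. By~\eqref{eq:majority}, replacing $u$ by $u'$ in $e_{au}$ gives a certificate, so $u'$ is a neighbour of $a$.

Put $\lambda=L^{1/3}$. Every $h\in\cl F$ with $h/P=f/P$ has the form $\psi^{-1}f$ or $\psi^{-1}g$. The choice between $f$ and $g$, the map $\psi|_W$ and the sets $\psi(B)$, $B\in P$, together constitute a \emph{placement}. The number of placements is at most
\[
2\binom nk\Lambda^k\,|\Aut(f/P)|\le2^{\lambda k}.
\]

\emph{Step 3: passing to smaller cells.} Let $\cl G_0$ consist of the $h\in\cl F$ that agree with $f$ on all words with at most one vertex in $U$. For such $h$, the placement leaves at most $\Lambda$ choices for each $\psi(u)$, $u\in U$. So $|\cl G_0|\le2^{2\lambda k}$. By Lemma~\ref{lem:halving}, some $h^*\in\cl G_0$ is isolated in $\cl G_0$ by a set $Q_0$ of at most $2\lambda k$ words.

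By Tur\'an's bound, some subset of $U$ of size at least $k/(2d^2\lambda+1)$ meets each word of $Q_0$ at most once. Intersect the cells with this subset, and discard the intersections of size less than $\sqrt n$. We obtain a family $P'$ whose union $U'$ has size $k'\ge k/(3d^2\lambda)$.

Let $W'=V\setminus U'$, and let $\cl Y$ be the set of all contexts over $W'$. A member of $\cl F$ that agrees with $h^*$ on all words with at most one vertex in $U'$ lies in $\cl G_0$ and agrees with $h^*$ on $Q_0$, so it equals $h^*$. Thus Lemma~\ref{lem:profiles} applies to $P'$, $\cl Y$ and $h^*$. Let $\cl S$ be the resulting set of profiles.

\emph{Step 4: counting profiles.} If $h/P'=h^*/P'$, then $h/P=f/P$. The profile of $h$ is determined by its placement and the restriction of $\psi$ to $U\setminus U'$. There are at most $2^k$ choices for the image of this restriction, and then at most $\Lambda$ choices for each value. Hence $|\cl S|\le2^{2\lambda k}$.

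Consider a line of $\cl S$; it is an exchange family of order $m\ge\sqrt n$. Let $Z\subseteq\cl Y$ with $|Z|\le m^{0.97}$, and let $Y$ be the union of the supports of the contexts in $Z$. For $h\in\cl F$, the multiset $\{h_z|_Z:z\in V\setminus Y\}$ is determined by $\psi|_Y$ and the choice between $f$ and $g$. So it has at most $2n^{d|Z|}\le2^{m^{0.98}}$ possible values. Along the line, the contributions of $W'\setminus Y$ and of the other cells to this multiset are fixed. Hence Proposition~\ref{prop:exchange} applies, and Lemma~\ref{lem:product} yields $|\cl S|\ge n^{k'/400}$.

Comparing the two bounds gives $L\le2400\,d^2\lambda^2$, a contradiction.
\end{proof}

\subsection{Paths}

We say \emph{few} for $O(n/L^5)$. Let $X_0$ be the subgraph of $X$ induced by the regular vertices. By Proposition~\ref{prop:leaves}, few vertices of $V$ lie outside $X_0$. Every component of $X_0$ contains a child in $T$ of the root or of an irregular vertex. So $X_0$ is a disjoint union of few paths and cycles. In particular, few regular vertices have an irregular neighbour, and few lie in a triangle of $X$.

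\begin{lemma}\label{lem:symmetric}
If $z$ and $b$ are adjacent regular vertices and $z$ lies in no triangle of $X$, then $\{b\}$ is a trace of $z$.
\end{lemma}

\begin{proof}
The set $\{z,b\}$ is a certificate, so we may assume that $\{z\}$ is a trace of $b$. Let $w(z,*)$ be a corresponding witness; its other vertices lie in $R$. Choose distinct new vertices $z^*\in C(z)$ and $b^*\in C(b)$ such that none of $zb^*$, $z^*b$, $z^*b^*$ is an edge. By~\eqref{eq:generic},
\[
f(w(z,b))\ne f(w(z,b^*))=f(w(z^*,b^*))=f(w(z^*,b))=\gamma_{C(z)}(w(*,b)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every $d$ there is an integer $n_0(d)$ such that every structure of arity at most $d$ with at least $n_0(d)$ vertices is reconstructible. The bound does not depend on the number of relation symbols.
\end{theorem}

\begin{proof}
We derive a contradiction from the assumption of Section~\ref{sub:pairs}. The graph $X_0$ contains at least $n/7$ disjoint paths with six vertices. By~\eqref{eq:Q} and Tur\'an's bound, we can select $r\ge n/L^2$ of them,
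\[
a_i,\ u_i,\ p_i,\ q_i,\ v_i,\ b_i\qquad(1\le i\le r),
\]
such that no word of $Q$ meets two of them. We call these paths \emph{windows}. Put $I_i=\{u_i,v_i\}$, $Y_i=\{u_i,p_i,q_i,v_i\}$, $P=\{I_1,\dots,I_r\}$ and $\cl G=\{h\in\cl F:h/P=f/P\}$. Let $G_i$ be the group generated by the transpositions $(u_i\;v_i)$ and $(p_i\;q_i)$, and let $G=G_1\times\dots\times G_r$.

For a structure $h$, let $x_i(h)$ be the $G_i$-orbit of the restriction of $h$ to the words that meet $Y_i$ and no other $Y_j$. Put $x(h)=(x_1(h),\dots,x_r(h))$. Let $N$ be the number of values taken by $x$ on the copies of $f$ in $\cl G$.

\emph{Lower bound.} Let $\nu(\xi)$ be the sum of $\mu(h)$ over the $h\in\cl G$ with $x(h)=\xi$. If $h\in\cl G$ and $x(h)=x(f)$, then $\alpha h$ agrees with $f$ on $Q$ for some $\alpha\in G$, so $h$ is a copy of $f$. Thus $\nu(x(f))>0$. The quotient $h/I_i$ determines $h/P$ and all $x_j(h)$ with $j\ne i$. By Lemma~\ref{lem:balance}, every line of the support of $\nu$ therefore has at least two elements. Fixing $x_1$ and using Lemma~\ref{lem:product}, we find $2^{r-1}$ values of $(x_2,\dots,x_r)$. By Lemma~\ref{lem:balance} with $I=I_1$, each is attained by a copy of $f$ in $\cl G$. Hence $N\ge2^{r-1}$.

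\emph{Upper bound.} Let $h=\pi f\in\cl G$. Transporting the objects of Section~\ref{sec:graph} by $\pi$, we get a graph $X'=\pi X$, with its own colours and regular vertices, for which~\eqref{eq:generic} holds in $h$. We show that $X'$ nearly coincides with $X$.

Call $z\in W$ \emph{good} if it is regular in both $X$ and $X'$, lies in no triangle of $X$, and has no $X'$-neighbour in $R$. All but few vertices of $W$ are good. (For the last condition, note that an $X'$-regular vertex of $R$ has two $X'$-neighbours, and that few $X'$-regular vertices have an $X'$-irregular neighbour.) Two good vertices of the same $X'$-colour have the same $R$-type in $h$ by~\eqref{eq:generic}, hence also in $f$, and so they have the same $X$-colour. Call a good vertex \emph{very good} if its $X'$-colour contains at least $3\Delta+10$ good vertices. As there are at most $n/\Lambda$ colours, all but few vertices of $W$ are very good.

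Let $z$ be very good, and let $b$ be a neighbour of $z$ in $X_0$. Put $B=\{b\}$ if $b\in W$, and $B=I_i$ if $b\in I_i$. In both cases $b$ is the only $X$-neighbour of $z$ in $B$. We claim that $z$ has an $X'$-neighbour in $B$. By Lemma~\ref{lem:symmetric}, $z$ has a witness $w(*,b)$ whose other vertices lie in $R$. Choose a good vertex $z^*\notin B$ of the same $X'$-colour as $z$ that has no neighbour in $B$ in either graph. By~\eqref{eq:generic},
\[
\sum_{c\in B}\bigl(f(w(z,c))-f(w(z^*,c))\bigr)\ne0 .
\]
This sum is determined by $f/P$, so it is also nonzero for $h$. If $z$ had no $X'$-neighbour in $B$, then every term would vanish for $h$, by~\eqref{eq:generic} for $X'$. This proves the claim.

Hence all but few edges of $X_0$ with both ends in $W$ are edges of $X'$. Moreover, for all but few $i$, the vertices $a_i,p_i,q_i,b_i$ are very good, while $u_i$ and $v_i$ are $X'$-regular and lie in no triangle of $X'$. For such $i$, the edge $p_iq_i$ belongs to $X'$, and each of $a_i,p_i,q_i,b_i$ has an $X'$-neighbour in $I_i$. These four edges use up the degrees of $u_i$ and $v_i$. Since there is no triangle, $p_i$ and $q_i$ are joined to different elements of $I_i$, and then so are $a_i$ and $b_i$. Thus $X'$ contains the image of the $i$-th window under an element of $G_i$.

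It follows that, for some $\alpha\in G$, the graph $\alpha X'$ contains all but few edges of $X_0$. The permutation $\rho=(\alpha\pi)^{-1}$ then maps all but few edges of $X_0$ to edges of $X$, and $x(h)=x(\alpha h)=x(\rho^{-1}f)$.

It remains to count such permutations $\rho$. Delete from $X_0$ the edges that are not mapped to edges, the edges at vertices whose image is not regular, and one edge of each cycle. Few edges are deleted, and few paths remain. On each path, $\rho$ is determined by the images of the first two vertices. Few vertices lie outside $X_0$. Choosing the deleted edges and all these images, we obtain $N\le n^{O(n/L^5)}=2^{O(n/L^4)}$.

This contradicts $N\ge2^{r-1}$, because $r\ge n/L^2$. None of our estimates involved the number of relation symbols.
\end{proof}

\begin{corollary}\label{cor:graphs}
Every sufficiently large graph or directed graph is determined, up to isomorphism, by the multiset of the rooted multigraphs obtained by identifying two of its vertices, the root being the merged vertex. The same holds for hypergraphs of any fixed rank, if an edge that contains both vertices is recorded as containing the root twice.
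\end{corollary}

\begin{proof}
Each of these rooted objects determines the corresponding card.
\end{proof}

\section{Reconstructible functions}\label{sec:functions}

We return to the problem of~\cite{LehSym,CLS}. For $F\colon\{0,1\}^n\to\mathbb Z$ and a two-element set $I\subseteq[n]$, the \emph{identification minor} $F_I$ is the $(n-1)$-ary function obtained by identifying the arguments indexed by $I$. Functions of the same arity are \emph{equivalent} if they differ by a permutation of the arguments. The \emph{deck} of $F$ is the multiset of the equivalence classes of the minors $F_I$; no argument is distinguished in them. The function $F$ is \emph{reconstructible} if every function $\{0,1\}^n\to\mathbb Z$ with the same deck is equivalent to $F$.

The \emph{counting function} of a system $\cl A$ of nonempty subsets of $[n]$ is
\[
c_{\cl A}(x_1,\dots,x_n)=\sum_{S\in\cl A}\ \prod_{i\in S}x_i .
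\]
The monotone Boolean function attached to a Sperner system in~\cite{CLS} records whether this sum is positive.

\begin{theorem}\label{thm:functions}
Let $d\ge2$ and $n\ge\max(n_0(d),d+3)$. Let $\cl A$ be a system of nonempty subsets of $[n]$ that contains all singletons. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\cl A$ is a simplicial complex whose faces have at most $d$ elements;
\item[(ii)] all other members of $\cl A$ have exactly $d$ elements.
\end{enumerate}
Then $c_{\cl A}$ is reconstructible.
\end{theorem}

\begin{proof}
Let $F$ have the same deck as $c_{\cl A}$, and write $F=\sum_S\hat F(S)\prod_{i\in S}x_i$. Let $I=\{u,v\}$ and $S\cap I=\emptyset$. In $F_I$, the monomial of $S$ has coefficient $\hat F(S)$, and its product with the merged argument has coefficient
\begin{equation}\label{eq:merged}
\hat F(S\cup\{u\})+\hat F(S\cup\{v\})+\hat F(S\cup I).
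\end{equation}
Each minor of $c_{\cl A}$ has degree at most $d$ and nonnegative coefficients. Exactly one of its arguments has a linear coefficient other than $1$, namely the merged one.

It follows that $\hat F(S)\ge0$ for $|S|\le n-2$. Suppose that $\hat F(\{i\})\ne1$. The minors $F_I$ with $i\notin I$ show that $\hat F(\{j\})=1$ for all $j\ne i$. But then the merged argument of such a minor has linear coefficient at least $2$, so two arguments are exceptional. This is impossible. Hence all linear coefficients of $F$ equal $1$, and every equivalence between a minor of $F$ and a minor of $c_{\cl A}$ matches the merged arguments.

Consequently, on the subsets of any $[n]\setminus I$, the map $\hat F$ is the indicator of a system satisfying the same condition, (i) or (ii), as $\cl A$. Since $n-2>d$, formula~\eqref{eq:merged} gives $\hat F(S)=0$ first for $|S|=n-1$ and then for $S=[n]$. Thus $F=c_{\cl B}$ for a system $\cl B$ that contains all singletons and satisfies the same condition as $\cl A$.

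For these systems, the value $\beta$ of~\eqref{eq:merged} determines the sum of its first two terms. In case~(i) that sum is $\min(\beta,2)$. In case~(ii) it is $2$ if $S=\emptyset$, it is $\beta$ if $|S|=d-1$, and it is $0$ otherwise. Hence $\cl A$ and $\cl B$ are hypomorphic as structures. By Theorem~\ref{thm:main} they are isomorphic, so $F$ is equivalent to $c_{\cl A}$.
\end{proof}

\begin{remark}
The case $d=2$ shows that $\sum_ix_i+\sum_{ij\in E}x_ix_j$ is reconstructible for every sufficiently large graph $([n],E)$. The linear terms serve only to reveal the merged argument. Revealing it does not by itself ensure reconstructibility, since the isomorphisms between the cards of the Sperner systems $\cl M^m_1$ and $\cl M^m_2$ of~\cite{CLS} fix the merged element. We do not know whether the root can be omitted in Corollary~\ref{cor:graphs}, nor whether Theorem~\ref{thm:main} remains true when the two links are added modulo~$2$.
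\end{remark}

\begin{thebibliography}{99}

\bibitem{Babai} L. Babai, On the complexity of canonical labeling of strongly regular graphs, \emph{SIAM J. Comput.} \textbf{9} (1980), 212--216.

\bibitem{BBW} J. Balogh, B. Bollob\'as, D. Weinreich, The speed of hereditary properties of graphs, \emph{J. Combin. Theory Ser. B} \textbf{79} (2000), 131--156.

\bibitem{BK} A. V. Bankevich, D. V. Karpov, Bounds of a number of leaves of spanning trees, \emph{Zap. Nauchn. Sem. POMI} \textbf{391} (2011), 18--34.

\bibitem{CLS} M. Couceiro, E. Lehtonen, K. Sch\"olzel, Hypomorphic Sperner systems and non-reconstructible functions, \emph{Order} \textbf{32} (2015), 255--292.

\bibitem{CLS2} M. Couceiro, E. Lehtonen, K. Sch\"olzel, Set-reconstructibility of Post classes, arXiv:1310.7797.

\bibitem{ER} P. Erd\H{o}s, R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} \textbf{35} (1960), 85--90.

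\bibitem{Ivanov} S. Ivanov, Nonisomorphic graphs can share an arbitrarily large fraction of their vertex-deleted cards, arXiv:2608.11930.

\bibitem{KT} J. Katz, L. Trevisan, On the efficiency of local decoding procedures for error-correcting codes, \emph{Proc. 32nd ACM Symposium on Theory of Computing} (2000), 80--86.

\bibitem{Kelly} P. J. Kelly, A congruence theorem for trees, \emph{Pacific J. Math.} \textbf{7} (1957), 961--968.

\bibitem{Kocay} W. L. Kocay, A family of nonreconstructible hypergraphs, \emph{J. Combin. Theory Ser. B} \textbf{42} (1987), 46--63.

\bibitem{LT} M. C. Laskowski, C. A. Terry, Jumps in speeds of hereditary properties in finite relational languages, \emph{J. Combin. Theory Ser. B} \textbf{154} (2022), 93--135.

\bibitem{LehSym} E. Lehtonen, On the reconstructibility of totally symmetric functions and of other functions with a unique identification minor, arXiv:1208.3110.

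\bibitem{LehLin} E. Lehtonen, Reconstructing multisets over commutative groupoids and affine functions over nonassociative semirings, \emph{Internat. J. Algebra Comput.} \textbf{24} (2014), 11--31.

\bibitem{Lovasz} L. Lov\'asz, A note on the line reconstruction problem, \emph{J. Combin. Theory Ser. B} \textbf{13} (1972), 309--310.

\bibitem{Muller} V. M\"uller, The edge reconstruction hypothesis is true for graphs with more than $n\log_2n$ edges, \emph{J. Combin. Theory Ser. B} \textbf{22} (1977), 281--283.

\bibitem{Poirier} A. Poirier, \emph{Reconstructing a graph from its edge-contractions}, Ph.D. thesis, University of Ottawa, 2018.

\bibitem{Stockmeyer} P. K. Stockmeyer, The falsity of the reconstruction conjecture for tournaments, \emph{J. Graph Theory} \textbf{1} (1977), 19--25.

\bibitem{Ulam} S. M. Ulam, \emph{A Collection of Mathematical Problems}, Interscience, New York, 1960.

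\end{thebibliography}

\end{document}
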